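\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Res}{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

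\begin{document}

\title{De Pagter's theorem beyond Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Pagter, a compact irreducible positive operator on a Banach lattice has non-zero spectral radius. The statement makes sense on every ordered Banach space, where it would supply the one spectral assumption of the Kre\u{\i}n--Rutman theorem.

We show that it is false in this generality. On a Hilbert space with a normal and generating cone, we construct an analytic semigroup of quasinilpotent trace class operators that map each non-zero positive vector to a vector whose face is dense in the cone. The dual cone contains an almost interior point that is not quasi-interior, which answers two questions of Gl\"uck and Weber.

What fails in the example is the passage from individual to uniform domination. By the operator range method of Arora and Gl\"uck we prove that the theorem does hold on $C^*$-algebras and non-commutative $L^p$-spaces, and that on those spaces and on Banach lattices it only requires individual eventual positivity and persistent irreducibility.
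\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The spectral radius of irreducible operators}

The Kre\u{\i}n--Rutman theorem \cite{KreinRutman} yields a positive eigenvector for a compact positive operator $T$ on an ordered Banach space, provided that the spectral radius $r(T)$ is non-zero. The Volterra operator shows that this proviso is needed, so one would like to derive it from irreducibility.

On Banach lattices the situation is well understood. And\^o \cite{Ando} and Krieger \cite{Krieger} treated kernel operators. Schaefer \cite{Schaefer1970} found an irreducible, though non-compact, operator with spectral radius $0$. In 1986, de Pagter \cite{dePagter} proved that $r(T)>0$ for every compact irreducible positive operator on a Banach lattice of dimension at least $2$. Extensions to commuting operators are given in \cite{AAB}, and criteria for the generator of an irreducible semigroup to have non-empty spectrum in \cite[Theorem~C-III-3.7]{Nagel1986}.

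\subsection*{Irreducibility on ordered Banach spaces}

For a positive vector $u$ in an ordered Banach space $X$, consider the \emph{face} and the \emph{principal ideal} generated by $u$,
\[
    F_u := \bigcup_{N\in\bbN}[0,Nu]
    \qquad\text{and}\qquad
    X_u := \bigcup_{N\in\bbN}[-Nu,Nu].
\]
We say that $u$ \emph{generates a dense face} if $F_u$ is dense in the cone $X_+$. One calls $u$ \emph{quasi-interior} if $X_u$ is dense in $X$, and \emph{almost interior} if $\langle\varphi,u\rangle>0$ for every non-zero positive functional $\varphi$. For a generating cone each of these properties implies the next, and on Banach lattices they coincide \cite[Theorem~II.6.3]{Schaefer1974}.

Each property gives a notion of irreducibility for a positive operator $T$: one requires it of $\sum_{n\ge1}\lambda^{-n}T^nx$ for some $\lambda>r(T)$ and all non-zero $x\ge0$. Quasi-interior points lead to Schaefer's definition from 1960 \cite{Schaefer1960}, and almost interior points to that of Sawashima \cite{Sawashima}.

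If the cone has an interior point, irreducibility easily gives $r(T)>0$. Caselles \cite{Caselles} extended the And\^o--Krieger theorem to kernel operators on certain ordered Banach spaces of measurable functions. To the best of our knowledge, the following questions have remained open.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
    \item
    Does de Pagter's theorem hold on every ordered Banach space with a normal and generating cone, for at least one of these notions of irreducibility?

    \item
    Is every almost interior point of a generating cone quasi-interior? If not, is this true for cones that are also normal? This is \cite[Open Problem~2.5]{GlueckWeber}; in the earlier counterexamples discussed there, the cone is not generating.

    \item
    Does de Pagter's theorem survive if positive vectors are only required to have positive orbits after a time that depends on the vector?
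\end{enumerate}

\subsection*{Contributions and organization of the article}

Our starting point is an idea of Arora and Gl\"uck \cite{AroraGlueck}: principal ideals are operator ranges, so Baire's theorem can turn individual statements about them into uniform ones. In Section~\ref{sec:baire} we carry this over to ordered Banach spaces. It is relevant to the spectral radius because irreducibility is an individual domination property, whereas $r(T)>0$ follows from a uniform one.

Question~(i) has a negative answer, even for the strongest of the three notions and for trace class operators that belong to an analytic semigroup on a Hilbert space. This is our main result (Theorem~\ref{thm:counterexample}). The Baire argument indicates what such an example has to look like: no countable set of non-zero positive vectors can meet all the principal ideals $X_{Tx}$ (Proposition~\ref{prop:countable}). We therefore build the cone from uncountably many decay profiles, which dominate one another individually but not uniformly.

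Both parts of~(ii) have a negative answer as well. The counterexample is the dual of the same cone (Theorem~\ref{thm:almost-interior}).

The answer to~(iii) is positive if irreducibility is understood in the persistent sense of \cite{AroraGlueck}. We prove this for a class of spaces that includes Banach lattices, $C^*$-algebras, and non-commutative $L^p$-spaces (Theorem~\ref{thm:de-pagter}). The closest earlier results on non-empty spectrum are \cite[Theorem~4.7]{AroraGlueck}, which needs no compactness but is confined to $C_0(L)$, and \cite[Theorem~7.1]{Arora}, which assumes uniform eventual positivity on a Banach lattice.

\subsection*{Notation and terminology}

From now on, an \emph{ordered Banach space} is a non-zero real Banach space $X$ with a closed convex cone $X_+$ that is generating and normal. This means that $X=X_+-X_+$ and that $0\le x\le y$ implies $\norm{x}\le c\norm{y}$ for a fixed constant $c$. The dual space with the cone of positive functionals is then an ordered Banach space, too \cite[Chapter~2]{AliprantisTourky}. We write $x\gneq0$ for $x\in X_+\setminus\{0\}$. Spectral notions and analyticity refer to the complexification.

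A \emph{semigroup} $(T_t)_{t\in J}$ is either the sequence of powers of a bounded operator, with $J=\bbN_0$, or a $C_0$-semigroup, with $J=[0,\infty)$. Integrals over $J$ are taken with respect to the counting measure or the Lebesgue measure, respectively. In the second case we also write $T_t=e^{tA}$, and denote the resolvent, the spectral bound, and the growth bound by $\Res(\lambda,A)$, $s(A)$, and $\omega_0(A)$.

\section{Uniform domination in principal ideals}
    \label{sec:baire}

This section contains the category arguments of the article. None of them uses lattice operations or compactness.

\begin{definition}
    \label{def:persistent}
    A semigroup $(T_t)_{t\in J}$ on an ordered Banach space $X$ is called
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        \emph{individually eventually positive} if for each $x\ge0$ one has $T_tx\ge0$ for all sufficiently large $t$;

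        \item
        \emph{persistently irreducible} if every $u\gneq0$ such that $T_tX_u\subseteq X_u$ for all sufficiently large $t$ is quasi-interior.
    \end{enumerate}
\end{definition}

On a Banach lattice, (b) follows from persistent irreducibility as defined in \cite[Definition~3.1]{AroraGlueck}, i.e., from the absence of non-trivial closed ideals that are invariant for all large times. Indeed, $\overline{X_u}$ is such an ideal for $u$ as in~(b).

\begin{proposition}
    \label{prop:baire}
    Let $(T_t)_{t\in J}$ be an individually eventually positive semigroup on an ordered Banach space $X$.
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        For each $u\gneq0$ there are $n\in\bbN$ and $c>0$ such that $\pm T_tx\le c\,T_tu$ for all $x\in[-u,u]$ and all $t\ge n$.

        \item
        There are $n\in\bbN$ and a non-empty relatively open subset $U$ of $X_+$ such that $T_tU\subseteq X_+$ for all $t\ge n$.
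    \end{enumerate}
\end{proposition}

Part~(a) is modelled on \cite[Theorem~2.6 and Lemma~3.7]{AroraGlueck}. For Banach lattices it was stated in this form by Arnold \cite[Corollary~2.2]{Arnold}.

\begin{proof}[Proof of Proposition~\ref{prop:baire}]
    (a) The set $[-u,u]$ is closed, bounded, convex, and symmetric. Hence it is the unit ball of a complete norm on $X_u$, and $X_u$ embeds continuously into $X$. The sets
    \[
        D_n:=\{x\in[-u,u]:\ \pm T_tx\le T_tu \text{ for all } t\ge n\}
    \]
    are closed in $X_u$. They cover $[-u,u]$, since $u\pm x\ge0$ for each $x$ in this interval. By Baire's theorem some $D_n$ has an interior point in $X_u$. Being convex and symmetric, it then contains $c^{-1}[-u,u]$ for some $c>0$.

    (b) The complete metric space $X_+$ is the union of the closed sets $\{x\in X_+: T_tx\ge0\text{ for all }t\ge n\}$, so one of them has non-empty relative interior.
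\end{proof}

Next we look at the closed cone of vectors with positive orbit,
\[
    P:=\{x\in X:\ T_tx\ge0\text{ for all }t\in J\}\subseteq X_+.
\]
The following corollary adapts the proof of \cite[Theorem~3.6]{AroraGlueck}.

\begin{corollary}
    \label{cor:potential}
    Let $(T_t)_{t\in J}$ be an individually eventually positive and persistently irreducible semigroup on an ordered Banach space $X$ with $\dim X\ge2$. Assume that $\norm{T_t}$ decays exponentially and set $Vx:=\int_JT_tx\dx t$.
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        One has $T_tx\ne0$ for all $x\gneq0$ and all $t\in J$.

        \item
        If $0\ne x\in P$, then $Vx$ lies in $P$ and is quasi-interior.
    \end{enumerate}
    In particular, $P\setminus\{0\}$ is invariant under $V$ and under each $T_t$.
\end{corollary}

\begin{proof}
    (a) Suppose that the orbit of some $x\gneq0$ reaches $0$. By Proposition~\ref{prop:baire}(a), $T_t$ then vanishes on $X_x$ for all large $t$. So $X_x$ is dense, and $T_t=0$ for all large $t$. Persistent irreducibility now implies that every non-zero positive vector is quasi-interior. But in dimension at least $2$ there is a non-zero positive vector that is not even almost interior \cite[Theorem~2.10]{GlueckWeber}.

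    (b) Clearly $u:=Vx\in P$. Testing against a positive functional that does not vanish at $x$ shows that $u\ne0$. Moreover, $T_tu=\int_{J\cap[t,\infty)}T_sx\dx s\le u$. Proposition~\ref{prop:baire}(a) thus gives $T_t[-u,u]\subseteq[-cu,cu]$ for all large $t$, so $u$ is quasi-interior.
\end{proof}

We close the section with a criterion that is valid for every cone. It is the obstruction that the example in Section~\ref{sec:counterexample} has to avoid.

\begin{proposition}
    \label{prop:countable}
    Let $T$ be a positive operator on an ordered Banach space $X$ such that $Tx$ generates a dense face for each $x\gneq0$. If there is a countable set $D\subseteq X_+\setminus\{0\}$ that meets $X_{Tx}$ for each $x\gneq0$, then $r(T)>0$.
\end{proposition}

\begin{proof}
    The Baire space $X_+\setminus\{0\}$ is covered by the relatively closed sets $\{x\gneq0: u\le NTx\}$, where $u\in D$ and $N\in\bbN$. Choose $u$ and $N$ for which this set has non-empty relative interior. It then meets $F_{Tu}$, so $u\le cT^2u$ for some $c>0$. Hence $u\le c^kT^{2k}u$ for all $k$, and normality gives $r(T)\ge c^{-1/2}$.
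\end{proof}

\section{Non-empty spectrum on spaces with continuous truncations}
    \label{sec:positive}

In a Banach lattice one can cut a positive vector $x$ down to $x\wedge Nw$, and the result depends continuously on $w$. This turns out to be the only feature of lattices that de Pagter's theorem requires.

\begin{definition}
    \label{def:truncations}
    An ordered Banach space $X$ has \emph{continuous truncations} if for each quasi-interior point $u$, each $x\ge0$, and each $\varepsilon>0$ there are a number $N>0$, a relatively open neighbourhood $U$ of $u$ in $X_+$, and a continuous map $\pi:U\to X_+$ such that
    \[
        \pi(w)\le Nw
        \quad\text{and}\quad
        \norm{\pi(w)-x}\le\varepsilon
        \qquad\text{for all }w\in U.
    \]
\end{definition}

\begin{proposition}
    \label{prop:truncations}
    The following spaces have continuous truncations:
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
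        \item real Banach lattices;
        \item ordered Banach spaces whose cone has an interior point;
        \item the self-adjoint part of a $C^*$-algebra;
        \item the self-adjoint part of $L^p(M,\tau)$, where $1\le p<\infty$ and $\tau$ is a normal semi-finite faithful trace on a von Neumann algebra $M$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $u$, $x$, and $\varepsilon$ be as in Definition~\ref{def:truncations}.

    (a) One has $x\wedge Nu\to x$ as $N\to\infty$ \cite[Theorem~II.6.3]{Schaefer1974}. Take $\pi(w):=x\wedge Nw$ for large $N$ and for $w$ close to $u$.

    (b) The dense subspace $X_u$ contains an interior point of $X_+$, so $u$ is itself an interior point. For large $N$ the same is true of $Nu-x$, and we take $\pi(w):=x$.

    (c) and (d): Put $p=\infty$ in case~(c). We compute in the unitization of the $C^*$-algebra or in the algebra of $\tau$-measurable operators, respectively; see \cite{FackKosaki} for the latter. By density, we may assume that $x$ has finite operator norm $\norm{x}_\infty$.

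    For $\delta>0$ and $w\in X_+$, let $e_\delta(w):=w(w+\delta)^{-1}$. This is a positive contraction with $e_\delta(w)^2\le\delta^{-1}w$. The identity
    \[
        e_\delta(w)-e_\delta(w')=\delta(w'+\delta)^{-1}(w-w')(w+\delta)^{-1}
    \]
    gives $\norm{e_\delta(w)-e_\delta(w')}_p\le\delta^{-1}\norm{w-w'}_p$. Therefore $\pi_\delta(w):=e_\delta(w)\,x\,e_\delta(w)$ defines a Lipschitz map on $X_+$, and $0\le\pi_\delta(w)\le\delta^{-1}\norm{x}_\infty w$.

    It remains to see that $\pi_\delta(u)\to x$ as $\delta\downarrow0$. With $e_\delta:=e_\delta(u)$, we show that $e_\delta ye_\delta\to y$ for each $y\in\overline{X_u}$. The maps $y\mapsto e_\delta ye_\delta$ are linear contractions, so it suffices to consider $0\le y\le u$. For such $y$, H\"older's inequality yields
    \begin{align*}
        \norm{y-e_\delta ye_\delta}_p
        &\le 2\norm{(1-e_\delta)y}_p
        \le 2\norm{(1-e_\delta)y(1-e_\delta)}_p^{1/2}\norm{y}_p^{1/2}\\
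        &\le 2\norm{(1-e_\delta)^2u}_p^{1/2}\norm{y}_p^{1/2}.
    \end{align*}
    The last expression tends to $0$ because $\delta^2r(r+\delta)^{-2}\le\min\{r,\delta\}$ for $r\ge0$.
\end{proof}

\begin{remark}
    Let $u\ge0$ be arbitrary in case~(c) or~(d). Then $e_\delta ye_\delta\in X_u$ for every bounded $y\in X$. Together with the last part of the proof, this shows that $\overline{X_u}$ consists precisely of those $y\in X$ for which $e_\delta ye_\delta\to y$. So $\overline{X_u}$ is the self-adjoint part of the hereditary $C^*$-subalgebra generated by $u$, or of the corner $eL^p(M,\tau)e$ given by the support $e$ of $u$. A semigroup is thus persistently irreducible if it leaves no non-trivial hereditary subalgebra, respectively corner, invariant for all large times.
\end{remark}

We can now answer question~(iii).

\begin{theorem}
    \label{thm:de-pagter}
    Let $X$ be an ordered Banach space with continuous truncations and $\dim X\ge2$. Let $(T_t)_{t\in J}$ be an individually eventually positive and persistently irreducible semigroup on $X$.
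    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        If $J=\bbN_0$ and $T_s$ is compact for some $s$, then $r(T_1)>0$.

        \item
        If $T_t=e^{tA}$ and $e^{sA}\Res(\lambda,A)^m$ is compact for some $s\ge0$, $m\in\bbN_0$, and $\lambda>\omega_0(A)$, then $A$ has an eigenvalue.
    \end{enumerate}
\end{theorem}

None of the operators $T_t$ with $t>0$ has to be positive, so we cannot apply them to infinitely many inequalities at once. Instead, we produce a single inequality by Schauder's fixed point theorem, in the manner of Lomonosov \cite{Lomonosov}. Proposition~\ref{prop:baire}(b) provides a set on which this can be done. The final estimate is that of \cite[Proposition~4.5]{AroraGlueck}.

\begin{proof}[Proof of Theorem~\ref{thm:de-pagter}]
    In case~(a), put $m=0$ and choose $\lambda$ with $e^\lambda>r(T_1)$. After replacing $T_t$ with $e^{-\lambda t}T_t$ we are, in both cases, in the situation of Corollary~\ref{cor:potential}, and $C:=V^mT_s$ is compact.

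    Let $n$ and $U$ be as in Proposition~\ref{prop:baire}(b). By increasing $s$ we may assume that $s\ge n\ge1$; then $CU\subseteq P$. Fix a non-zero $x_0\in U$. By Corollary~\ref{cor:potential} we have $Cx_0\ne0$. So we can choose $\varepsilon>0$ such that $\varepsilon\norm{C}<\norm{Cx_0}$ and
    \[
        B:=\{x\in X_+:\norm{x-x_0}\le\varepsilon\}\subseteq U.
    \]
    Then $Q:=\overline{CB}$ is a compact convex subset of $P\setminus\{0\}$. Consequently, the compact set $VQ$ consists of quasi-interior points.

    Apply Definition~\ref{def:truncations}, with $x_0$ and $\varepsilon$, at each point of $VQ$. Select a finite subcover and combine the corresponding maps by a partition of unity. As $B$ is convex, this gives a continuous map $\pi:VQ\to B$ and a number $N>0$ such that $\pi(w)\le Nw$ for all $w\in VQ$.

    By Schauder's theorem, the map $q\mapsto C\pi(Vq)$ from $Q$ to $Q$ has a fixed point $q$. Set $y:=\pi(Vq)\in B$ and $S:=VC$. Then $Cy=q$, and hence
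    \[
        y\le NVq=NSy.
    \]

    The powers $S^j=V^{j(m+1)}T_{js}$ map any given positive vector into $P$ for all large $j$. In addition, $S^jy\in P\setminus\{0\}$ for all $j\ge1$ by Corollary~\ref{cor:potential}. Applying the first fact to $NSy-y$, we find $j_0\ge1$ such that $S^jy\le NS^{j+1}y$ for all $j\ge j_0$. Thus
    \[
        0\lneq S^{j_0}y\le N^kS^kS^{j_0}y\qquad\text{for all }k\in\bbN,
    \]
    and normality of the cone implies $r(S)\ge1/N$.

    The compact operator $S$ therefore has a non-zero eigenvalue. The eigenspace $Y$ is finite-dimensional and invariant under the semigroup. In case~(a), $T_1$ is injective on $Y$ since $S$ is, so it has a non-zero eigenvalue. In case~(b), the restriction of the semigroup to $Y$ is generated by a matrix, whose eigenvalues are eigenvalues of $A$.
\end{proof}

On Banach lattices, the theorem removes the assumption $s(A)>-\infty$ from the known description of the leading eigenvalue.

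\begin{corollary}
    Let $(e^{tA})_{t\ge0}$ be a real and individually eventually positive $C_0$-semigroup on a non-zero complex Banach lattice, and let it be persistently irreducible in the sense of \cite{AroraGlueck}. Assume that the semigroup is eventually compact or that $A$ has compact resolvent.

    Then $s(A)>-\infty$ is a simple pole of the resolvent. Its spectral projection is $f\mapsto\langle\varphi,f\rangle u$ for a quasi-interior point $u$ and a strictly positive functional $\varphi$.
\end{corollary}

\begin{proof}
    The spectrum of $A$ is non-empty. This is trivial in dimension one, and otherwise follows from Theorem~\ref{thm:de-pagter}(b) on the real part of the space. For individually eventually positive semigroups, a non-empty spectrum contains $s(A)$ \cite[Theorem~7.6]{DanersGlueckKennedy}. Under either compactness assumption, all spectral values are poles of the resolvent. Finally, \cite[Corollary~4.4(c)]{AroraGlueck} gives the assertion whenever $s(A)$ is finite and a pole.
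\end{proof}

\section{A compact irreducible semigroup with empty spectrum}
    \label{sec:counterexample}

We now show that the assumption on the space cannot be dropped from Theorem~\ref{thm:de-pagter}, even if the assumptions on the semigroup are strengthened considerably.

\begin{theorem}
    \label{thm:counterexample}
    There are a separable real Hilbert space $H$, a closed, normal, and generating cone $K\subseteq H$, and a positive analytic $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $(H,K)$ such that the following assertions hold for every $t>0$.
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item The operator $e^{tA}$ is of trace class.
        \item For each non-zero $x\in K$, the vector $e^{tA}x$ generates a dense face of $K$.
        \item The spectral radius of $e^{tA}$ is $0$. In particular, $\sigma(A)=\emptyset$.
    \end{enumerate}
\end{theorem}

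By~(b), each $e^{tA}$ with $t>0$ is irreducible in all three senses from the introduction, and it leaves no closed face invariant other than $\{0\}$ and $K$. The semigroup is also persistently irreducible: if $u\gneq0$ and $H_u$ contains $e^{tA}u$, then $H_u$ contains the dense principal ideal of this vector.

For the rest of the article, let $v(s):=e^{-s\modulus{s}}$ for $s\in\bbR$, and let $H$ be the space of real measurable functions $f$ with $\norm{f}:=\norm{vf}_{L^2(\bbR)}<\infty$. The symbols $\le$ and $\wedge$ between functions will refer to the \emph{pointwise} order; the order of $K$ will be expressed through membership in $K$.

Let $(S_tf)(s):=f(s-t)$ for $t\ge0$. Since
\begin{equation}
    \label{eq:weight}
    \frac{v(s+t)}{v(s)}
    =\exp\Big(-2\int_s^{t+s}\modulus{r}\dx r\Big)
    \le\min\big\{e^{-t^2/2},\,e^{-t\modulus{2s+t}}\big\},
\end{equation}
the shifts form a $C_0$-semigroup on $H$ with $\norm{S_t}\le e^{-t^2/2}$. They are reducible for the pointwise order. We shall make them irreducible by shrinking the cone, and then gain compactness by subordination.

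\subsection{A family of decay profiles}

We need a compact family of profiles in which each member dominates all translates of a dense set of other members. We obtain it from the map $\xi\mapsto\xi+1$ on the compact group $\bbZ_2$ of $2$-adic integers. The use of a group rotation to get irreducibility without closed loops is inspired by Schaefer's non-compact example \cite{Schaefer1970}.

For $n\in\bbN$ and $\xi\in\bbZ_2$, let $d_n(\xi)$ be the integer in $[-2^{n-1},2^{n-1})$ that is congruent to $\xi$ modulo $2^n$. Each $d_n$ is locally constant. Define
\[
    \beta_\xi(r):=
    \begin{cases}
        4r & \text{if }0\le r<4,\\
        4r+2^nd_n(\xi) & \text{if }4^n\le r<4^{n+1}\text{ for some }n\in\bbN,
    \end{cases}
\]
and $\Psi_\xi(s):=\int_0^{\modulus{s}}\beta_\xi(r)\dx r$. As $\modulus{2^nd_n(\xi)}\le4^n/2$, we have
\begin{equation}
    \label{eq:slope}
    3r\le\beta_\xi(r)\le5r\qquad\text{for all }r\ge0.
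\end{equation}
For $z=(k,\xi)$ in the locally compact space $\Gamma:=\bbR\times\bbZ_2$, set
\[
    g_z(s)=g_{k,\xi}(s):=\exp\big(-\Psi_\xi(s-k)\big).
\]
Then $g_z(s)$ is jointly continuous in $(z,s)$ and $0<g_{k,\xi}(s)\le e^{-\frac32(s-k)^2}$. By dominated convergence, $z\mapsto g_z$ is a continuous map from $\Gamma$ to $H$. We also note that $S_tg_{k,\xi}=g_{k+t,\xi}$ and $g_{k,0}(s)=e^{-2(s-k)^2}$.

For $p,n\in\bbN$, consider the closed set
\[
    \Omega_{p,n}:=\{\xi\in\bbZ_2:\ d_j(\xi+p)=d_j(\xi)+p\text{ for all }j\ge n\}.
\]

\begin{lemma}
    \label{lem:profiles}
    Let $p\in\bbN$ and $R>0$.
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        One has $\bigcup_{n\in\bbN}\Omega_{p,n}=\bbZ_2$.

        \item
        For each $n\in\bbN$ there is $N>0$ such that $g_{l,\xi+p}\le Ng_{k,\xi}$ for all $\xi\in\Omega_{p,n}$ and all $k,l\in[-R,R]$.

        \item
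        If $\modulus{k}\ge R+2$ and $\xi\in\bbZ_2$, then
        \[
            \sup_{\modulus{s}\le R}g_{k,\xi}(s)\le e^{-3(\modulus{k}-R-1)}\int_{-R-2}^{R+2}g_{k,\xi}(s)\dx s.
        \]
    \end{enumerate}
\end{lemma}

No single $\Omega_{p,n}$ equals $\bbZ_2$, since it misses $2^{j-1}-1$ for every $j\ge n$. This is the gap between individual and uniform domination on which the example rests.

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
    (a) We have $d_j(\xi+1)=d_j(\xi)+1$ unless $\xi+1\equiv2^{j-1}$ modulo $2^j$. The latter says that $\xi+1$ has $2$-adic valuation $j-1$, so for fixed $\xi$ it occurs for at most one $j$. Hence $d_j(\xi+p)=d_j(\xi)+p$ for all but at most $p$ indices $j$.

    (b) Let $\xi\in\Omega_{p,n}$. If $j\ge n$ and $4^j\le r<4^{j+1}$, then $\beta_{\xi+p}(r)-\beta_\xi(r)=2^jp\ge\sqrt r/2$. Using~\eqref{eq:slope} for $r<4^n$, we obtain
    \[
        \Psi_{\xi+p}(s)-\Psi_\xi(s)\ge\tfrac13\modulus{s}^{3/2}-c_n
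        \qquad(s\in\bbR)
    \]
    with a constant $c_n$ that depends only on $n$. For $k,l\in[-R,R]$, \eqref{eq:slope} also gives $\modulus{\Psi_\xi(s-l)-\Psi_\xi(s-k)}\le10R(\modulus{s-l}+2R)$. So
    \[
        \Psi_{\xi+p}(s-l)-\Psi_\xi(s-k)
        \ge\tfrac13\modulus{s-l}^{3/2}-c_n-10R(\modulus{s-l}+2R),
    \]
    which is bounded below by a constant that depends only on $n$ and $R$.

    (c) By symmetry, let $k\ge R+2$. Then $g_{k,\xi}$ increases on $(-\infty,R+2]$. Thus the supremum equals $g_{k,\xi}(R)$ and the integral is at least $g_{k,\xi}(R+1)$. The quotient of these two values is $\exp\big(-\int_{k-R-1}^{k-R}\beta_\xi(r)\dx r\big)\le e^{-3(k-R-1)}$.
\end{proof}

\subsection{Construction of the cone}

Fix a continuous and strictly decreasing function $\theta:\bbR\to(1,2)$. For $k\in\bbR$, let
\[
    \calH_k:=\Big\{h\in L^\infty(\bbR):\ h\ge\theta(k)\text{ and }\int_s^{s+1}h(r)\dx r\le3\text{ for all }s\in\bbR\Big\}.
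\]
We call the functions $hg_{k,\xi}$ with $(k,\xi)\in\Gamma$ and $h\in\calH_k$ \emph{elementary}, and we define $K$ to be the closed convex cone in $H$ that they generate. The lower bound in $\calH_k$ relaxes as $k$ grows. After a shift, there is therefore room to subtract something from an elementary function without leaving $K$.

\begin{proposition}
    \label{prop:cone}
    The cone $K$ is normal, generating, and invariant under $(S_t)_{t\ge0}$.
\end{proposition}

\begin{proof}
    All functions in $K$ are pointwise non-negative, so $K$ is normal. If $h\in\calH_k$, then $h(\cdot-t)\in\calH_{k+t}$, which gives the invariance.

    To prove that $K$ is generating, it suffices to show that each pointwise non-negative $f\in H$ lies in $K-K$. For $m\in\bbZ$, set $k_m:=m+\modulus{m}/2$ and let $\gamma_m$ be the multiple of $g_{k_m,0}$ that satisfies $v(m)\gamma_m(m)=1$. The function $\log(v\gamma_m)$ differs from $-s\modulus{s}-2(s-k_m)^2$ by a constant. So its derivative vanishes at $m$, and its second derivative lies in $[-6,-2]$ almost everywhere. Hence
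    \begin{equation}
        \label{eq:bumps}
        e^{-3(s-m)^2}\le v(s)\gamma_m(s)\le e^{-(s-m)^2}\qquad(s\in\bbR).
    \end{equation}

    Put $f_m:=f\one_{[m,m+1)}$ and $a_m:=e^3\norm{f_m}$. Let $h_m:=f_m/(a_m\gamma_m)$, or $h_m:=0$ if $a_m=0$. The lower bound in~\eqref{eq:bumps} gives $\int_\bbR h_m\dx s\le1$. Thus $2+(h_m\wedge n)\in\calH_{k_m}$ for all $n\in\bbN_0$. By taking $n=0$ and by letting $n\to\infty$, we see that $2a_m\gamma_m$ and $2a_m\gamma_m+f_m$ belong to $K$.

    By the upper bound in~\eqref{eq:bumps} and the Cauchy--Schwarz inequality, there is $c>0$ such that
    \[
        \Big(\sum_{m\in I}a_mv(s)\gamma_m(s)\Big)^2\le c\sum_{m\in I}a_m^2e^{-(s-m)^2}
    \]
    for all $s\in\bbR$ and all finite sets $I\subseteq\bbZ$. Since $(a_m)\in\ell^2(\bbZ)$, the series $u:=\sum_m2a_m\gamma_m$ converges in $H$. Both $u$ and $u+f$ lie in $K$.
\end{proof}

The next lemma shows that the room gained by a shift is not lost when one passes from sums of elementary functions to their limits.

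\begin{lemma}
    \label{lem:measure}
    For each non-zero $x\in K$ there is a non-zero positive Radon measure $\mu$ on $\Gamma$ with the following properties.
    \begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
        \item
        One has $x(s)\ge\int_\Gamma g_z(s)\dx\mu(z)>0$ for almost all $s\in\bbR$.

        \item
        Let $t>0$ and set
        \[
            w_t(s):=\int_\Gamma\big(\theta(k)-\theta(k+t)\big)g_{k+t,\xi}(s)\dx\mu(k,\xi).
        \]
        Then $S_tx-y\in K$ for every $y\in H$ that satisfies $0\le y\le w_t$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose finite sums $x_j=\sum_ic_{ji}h_{ji}g_{z_{ji}}$ that converge to $x$ in $H$ and almost everywhere, where $c_{ji}>0$, $z_{ji}=(k_{ji},\xi_{ji})$, and $h_{ji}\in\calH_{k_{ji}}$. Let $\mu_j:=\sum_ic_{ji}\delta_{z_{ji}}$. Since $h_{ji}\ge1$,
    \begin{equation}
        \label{eq:minorant}
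        \int_\Gamma g_z\dx\mu_j(z)\le x_j.
    \end{equation}
    The sequence $(x_j)$ converges in $L^1$ on each bounded interval, and $z\mapsto\int_0^1g_z(s)\dx s$ is continuous and strictly positive. So $(\mu_j)$ is bounded on each compact subset of $\Gamma$. After passing to a subsequence, it converges vaguely to a positive Radon measure $\mu$. In particular,
    \begin{equation}
        \label{eq:lsc}
        \int_\Gamma F\dx\mu\le\liminf_{j\to\infty}\int_\Gamma F\dx\mu_j
        \qquad\text{for every continuous }F:\Gamma\to[0,\infty).
    \end{equation}

    Let us show that $\mu\ne0$. Choose $R\in\bbN$ with $\int_{-R}^Rx\dx s>0$ and put $M:=\sup_j\int_{-R-2}^{R+2}x_j\dx s$. We have $\int_{-R}^Rh_{ji}\dx s\le6R$ and $g_z\le1$. For $L\ge R+2$, Lemma~\ref{lem:profiles}(c) and~\eqref{eq:minorant} thus give
    \[
        \int_{-R}^Rx_j\dx s
        \le6R\int_\Gamma\sup_{\modulus{s}\le R}g_z(s)\dx\mu_j(z)
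        \le6R\Big(\mu_j\big([-L,L]\times\bbZ_2\big)+e^{-3(L-R-1)}M\Big).
    \]
    For sufficiently large $L$ this forces $\liminf_j\mu_j([-L,L]\times\bbZ_2)>0$. As the set $[-L,L]\times\bbZ_2$ is compact, $\mu$ is non-zero.

    (a) This now follows from~\eqref{eq:minorant} and~\eqref{eq:lsc}.

    (b) Define $w_{t,j}$ like $w_t$, with $\mu_j$ in place of $\mu$, and let $y_j:=y\wedge w_{t,j}$. By~\eqref{eq:lsc} we have $\liminf_jw_{t,j}\ge w_t\ge y$. So $y_j\to y$ almost everywhere, and hence in $H$ by dominated convergence. Write $y_j=\chi_jw_{t,j}$ with $0\le\chi_j\le1$. Then
    \[
        S_tx_j-y_j
        =\sum_ic_{ji}\Big[h_{ji}(\cdot-t)-\big(\theta(k_{ji})-\theta(k_{ji}+t)\big)\chi_j\Big]g_{k_{ji}+t,\,\xi_{ji}}.
    \]
    The function in square brackets lies between $\theta(k_{ji}+t)$ and $h_{ji}(\cdot-t)$, so it belongs to $\calH_{k_{ji}+t}$. Thus $S_tx_j-y_j\in K$, and we let $j\to\infty$.
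\end{proof}

\begin{proposition}
    \label{prop:dense-face}
    For each non-zero $x\in K$ and each $t>0$, the vector $S_tx$ generates a dense face of $K$.
\end{proposition}

\begin{proof}
    Let $\mu$ and $w_t$ be as in Lemma~\ref{lem:measure}, and let $F$ be the face of $K$ generated by $S_tx$. By part~(b) of the lemma, $F$ contains every $y\in K$ that is pointwise dominated by a multiple of $w_t$. Since $\overline F$ is a closed convex cone, it suffices to approximate an arbitrary elementary function $hg_{l,\eta}$ by such vectors $y$.

    Let $\varepsilon>0$. Choose $q\in\bbN$ such that $\norm{hg_{l,\eta'}-hg_{l,\eta}}\le\varepsilon$ whenever $\eta'\equiv\eta$ modulo $2^q$. By Lemma~\ref{lem:profiles}(a), the countably many compact sets
    \[
        [-R,R]\times\{\xi\in\Omega_{p,n}:\ \xi+p\equiv\eta\text{ modulo }2^q\}
        \qquad(R,p,n\in\bbN)
    \]
    cover $\Gamma$. Fix $R,p,n$ for which this set, say $Q$, satisfies $\mu(Q)>0$, and define
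    \[
        y:=\frac1{\mu(Q)}\int_Qhg_{l,\xi+p}\dx\mu(k,\xi).
    \]
    The integrand is a continuous $H$-valued function whose values are elementary functions at distance at most $\varepsilon$ from $hg_{l,\eta}$. So $y\in K$ and $\norm{y-hg_{l,\eta}}\le\varepsilon$.

    By Lemma~\ref{lem:profiles}(b), applied with $R+t+\modulus{l}$ instead of $R$, there is $N>0$ such that $g_{l,\xi+p}\le Ng_{k+t,\xi}$ for all $(k,\xi)\in Q$. Moreover, $\theta(k)-\theta(k+t)$ has a minimum $\delta>0$ on $[-R,R]$. Consequently,
    \[
        y\le\frac{N\norm{h}_\infty}{\delta\,\mu(Q)}\,w_t,
    \]
    and so $y\in F$.
\end{proof}

\subsection{Subordination}

It remains to replace the shifts by compact operators.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
    The cone $K$ has the required properties by Proposition~\ref{prop:cone}. For $t>0$, consider the probability density
    \[
        \rho_t(r):=\frac{t}{\sqrt{4\pi}}\,r^{-3/2}e^{-t^2/(4r)}\qquad(r>0),
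    \]
    whose Laplace transform is $\lambda\mapsto e^{-t\sqrt\lambda}$. For every bounded $C_0$-semigroup $(S_r)_{r\ge0}$, the formula
    \[
        e^{tA}x:=\int_0^\infty\rho_t(r)S_rx\dx r
    \]
    defines an analytic $C_0$-semigroup \cite[Section~IX.11]{Yosida}. In our case it leaves $K$ invariant, since the shifts do.

    (a) Under the unitary map $f\mapsto vf$ from $H$ to $L^2(\bbR)$, the operator $e^{tA}$ becomes an integral operator. Its kernel at the point $(s+r,s)$ is $\rho_t(r)v(s+r)/v(s)$ for $r>0$, and $0$ otherwise. By~\eqref{eq:weight}, the square of its Hilbert--Schmidt norm is at most
    \[
        \int_0^\infty\rho_t(r)^2\int_\bbR e^{-2r\modulus{2s+r}}\dx s\dx r
        =\int_0^\infty\frac{\rho_t(r)^2}{2r}\dx r<\infty.
    \]
    This holds for all $t>0$, so $e^{tA}=(e^{tA/2})^2$ is of trace class.

    (b) Let $0\ne x\in K$ and put $x':=\int_1^\infty\rho_t(r)S_{r-1}x\dx r$. Then $x'$ is a non-zero element of $K$, and $e^{tA}x-S_1x'\in K$. So the face generated by $e^{tA}x$ contains the one generated by $S_1x'$, which is dense by Proposition~\ref{prop:dense-face}.

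    (c) For all $\lambda>0$ we have $\norm{S_r}\le e^{-r^2/2}\le e^{\lambda^2/2}e^{-\lambda r}$, and therefore $\norm{e^{tA}}\le e^{\lambda^2/2}e^{-t\sqrt\lambda}$. As $\lambda$ is arbitrary, $\omega_0(A)=-\infty$. Hence $r(e^{tA})=0$ for all $t>0$ and $\sigma(A)=\emptyset$.
\end{proof}

\section{Almost interior points and quasi-interior points}
    \label{sec:almost-interior}

Finally, we turn to question~(ii). We identify the Hilbert space $H'$ with the space of functions $\psi$ such that $\psi/v\in L^2(\bbR)$, by means of the pairing $\langle\psi,f\rangle=\int_\bbR\psi f\dx s$. The dual cone $K'$ is closed, normal, and generating. It contains all pointwise non-negative functions in $H'$, and its own dual cone is $K$.

\begin{theorem}
    \label{thm:almost-interior}
    In the ordered Hilbert space $(H',K')$, the function $\one_{[-1,0]}$ is an almost interior point but not a quasi-interior point.
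\end{theorem}

\begin{proof}
    By Lemma~\ref{lem:measure}(a), each non-zero $x\in K$ is strictly positive almost everywhere. So $\langle\one_{[-1,0]},x\rangle>0$, which means that $\one_{[-1,0]}$ is almost interior.

    Let $I$ be the proper closed subspace of all functions in $H'$ that vanish almost everywhere on $(0,\infty)$. We show that $I$ contains the principal ideal of each $\varphi\in I\cap K'$; for $\varphi=\one_{[-1,0]}$ this completes the proof.

    Suppose that $\varphi\pm\psi\in K'$. Then $\modulus{\langle\psi,x\rangle}\le\langle\modulus{\varphi},x\rangle$ for all $x\in K$. For every measurable set $E\subseteq\bbR$, the functions $2g_{k,0}$ and $(2+\one_E)g_{k,0}$ are elementary, and hence $\modulus{\langle\psi,\one_Eg_{k,0}\rangle}\le5\langle\modulus{\varphi},g_{k,0}\rangle$. Taking for $E$ the sets where $\psi$ is positive and negative, respectively, we get $\langle\modulus{\psi},g_{k,0}\rangle\le10\langle\modulus{\varphi},g_{k,0}\rangle$. Since $g_{k,0}(s)=e^{-2k^2}e^{4ks-2s^2}$, it follows for all $k\ge0$ that
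    \[
        \int_0^\infty\modulus{\psi(s)}e^{4ks-2s^2}\dx s
        \le10\int_{-\infty}^0\modulus{\varphi(s)}e^{-2s^2}\dx s<\infty.
    \]
    Letting $k\to\infty$ yields $\psi\in I$.
\end{proof}

\begin{remark}
    On Banach lattices, irreducibility can be tested by functionals \cite[Proposition~3.5 and Theorem~3.6]{AroraGlueck}. The preceding proof shows that this fails for general normal and generating cones. By Theorem~\ref{thm:counterexample}(b), one has $\langle(e^{tA})'\psi,x\rangle>0$ for all $t>0$ and all non-zero $\psi\in K'$ and $x\in K$. Yet the operators $(e^{tA})'$ are averages of left shifts, so they leave the non-trivial closed face $I\cap K'$ invariant.

    We do not know whether a compact quasinilpotent operator and its dual can both be irreducible in Schaefer's sense, nor whether de Pagter's theorem holds for all self-dual cones in Hilbert spaces.
\end{remark}

\end{document}
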